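\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}
\newcommand{\QEDrem}{\ \hfill $\Diamond$}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Semiclassical Black Holes]{Black Hole Solutions of the Semiclassical Einstein Equations
with a Quantized Maxwell Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

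\begin{document}

\begin{abstract}
We construct exact black hole solutions of the four-dimensional semiclassical Einstein equations.
The source is the full renormalized stress tensor of the quantized Maxwell field.
The space-times are analytic, globally hyperbolic and static outside the horizons.
They are close to the magnetically charged Reissner-Nordstr\"om-de Sitter black holes whose two horizons
have equal temperatures. The state is Hadamard across the horizons and thermal at the Hawking temperature.
The solutions come from a general theorem: every non-degenerate compact Einstein-Maxwell instanton deforms to
an analytic solution of the Riemannian semiclassical equations, and the perturbation series in~$\hbar$ is
asymptotic to it. If the instanton has a reflection, the solution continues to a Lorentzian one with a
positive state. We assume that the renormalization length is large compared to the Planck length and that the
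local fourth-order term in the trace of the stress tensor is absent or has the non-tachyonic sign.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Finster and Strohmaier~\cite{FS} quantize the Maxwell field on a given globally hyperbolic space-time,
in a given topological sector, and construct states which satisfy the microlocal spectrum condition.
One main purpose of this condition is to give the stress tensor a finite expectation value.
It then makes sense to demand that the space-time is the one which this stress tensor produces.
In units with~$8 \pi G=1$, the demand is expressed by the {\em{semiclassical Einstein equations}}
\begin{equation} \label{SEE}
\Ein(g) + \Lambda g = \la T \ra \:,
\end{equation}
where~$\Ein$ is the Einstein tensor. Both the metric and the state are unknown.

Much of the interest in~\eqref{SEE} comes from black holes. The thermodynamics of black holes
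presupposes that a black hole can be in equilibrium with its own Hawking radiation.
Such an equilibrium should be a solution of~\eqref{SEE} with a Killing horizon and a thermal state.
In practice one computes~$\la T \ra$ on a classical black hole and corrects the metric to first order in~$\hbar$.
This does not show that a solution exists. The stress tensor is a non-local function of the metric.
Its linearization behaves like~$\hbar\, \Box^2 \log \Box$, whereas the Einstein tensor is of second order.
The quantum term is therefore a singular perturbation, and every step of the naive iteration loses
derivatives. The Cauchy problem offers little help, because the linearized equations have solutions which grow
on the Planck scale~\cite{horowitz, GMMPS}.

In this paper we prove that equilibrium black holes exist. We use~$\sqrt{3/\Lambda}$ as the unit of length and
start from the Reissner-Nordstr\"om-de Sitter metric with
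\begin{equation} \label{f0}
f_0(r) = \Big( 1 - \frac{q}{r} \Big)^2 - r^2 \:, \qquad 0<q<\frac{1}{4} \:.
\end{equation}
Its black hole horizon and its cosmological horizon have the same surface gravity.
Let~$\ell \leq 1$ be the length which enters the renormalization of the stress tensor.
If~$\hbar/\ell^2$ is small and one renormalization constant~$\beta$ is non-negative, we find a metric
\begin{equation} \label{metric}
g = -\chi(r)^2 f(r)\, dt^2 + \frac{dr^2}{f(r)} + r^2\, d\Omega^2 \:, \qquad
|f-f_0| + |\chi-1| \leq C \hbar\, \big(1+|\log \ell| \big) \:,
\end{equation}
and a Hadamard state which together solve~\eqref{SEE} exactly (Theorem~\ref{thmBH}).
The solution exists for all~$t$. It extends across both horizons to a depth which stays bounded below
as~$\hbar \rightarrow 0$.

We first solve the Riemannian analog of~\eqref{SEE}. There the two-point function of the field strength is the
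kernel of the Hodge projection onto exact two-forms. This projection remains bounded on~$L^2$ under
perturbations of the metric which are small in~$L^\infty$, however fast they oscillate.
We deduce that at frequency~$\lambda$ the stress tensor responds like the Bach tensor times~$\log \lambda$,
up to an error of order four without logarithm. The logarithmic term has the same sign as the Einstein term.
This leads to function spaces in which the implicit function theorem applies uniformly in~$\hbar$.

Section~\ref{secprelim} fixes the notation and lists the known facts which we use.
The estimates for the stress tensor are proved in Section~\ref{secT}.
In Section~\ref{secriem} we solve the Riemannian equations near any non-degenerate instanton,
with or without symmetry (Theorem~\ref{thmriem}).
Section~\ref{seclor} turns these solutions into Lorentzian ones (Theorem~\ref{thmlor}),
and Section~\ref{secBH} applies the results to black holes.
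The sign on which the argument depends is checked by a direct computation in Appendix~\ref{appsign}.

\subsection{Relation to Earlier Work}
The existence of Hadamard states for the Maxwell field on a fixed background is well understood;
see~\cite{FS, MS} and the references there. As is pointed out in~\cite[Section~6]{FS}, the deformation
argument used for this purpose gives no control of symmetries. For the back-reaction problem we need an invariant
state, and we need to know how it depends on the metric. We therefore use the Euclidean construction which goes
back to Hartle and Hawking~\cite{HH} and, for general geometries with a reflection, to Gibbons and
Hartle~\cite{GH}. For scalar fields on a fixed background it was made rigorous in~\cite{sandersHHI, gerard, GW}.
Section~\ref{seclor} adapts this idea to the Maxwell field.

Rigorous existence results for~\eqref{SEE} in the literature concern cosmological
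space-times~\cite{PS, GS, MPS}, the Einstein static universe~\cite{sandersESU}, and static space-times for which
suitable initial data are assumed~\cite{juarez}. Conjectures on the general Cauchy problem are formulated
in~\cite{JKMS}, and the equations linearized at Minkowski space are analyzed in~\cite{GMMPS}.
For black holes, the first-order back-reaction was computed by York~\cite{york}.
The metrics~\eqref{f0} are known as lukewarm black holes~\cite{MM, romans}. Quantum fields on them were studied
in~\cite{WY, BO2}, and their back-reaction was treated perturbatively, with an approximate stress tensor,
in~\cite{MZ}. Exact solutions are known for the homogeneous Nariai geometry~\cite{KS}, for holographic matter in
three dimensions~\cite{EFW}, and for a stress tensor obtained from the trace anomaly and an ansatz rather than
from a state~\cite{CCO}. To our knowledge, no four-dimensional black hole has been shown before to solve~\eqref{SEE}
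with the stress tensor of a quantum field in a Hadamard state.

Several ideas are borrowed. The favorable sign of the logarithm was observed by Tomboulis~\cite{tomboulis}.
The telescoping argument in Proposition~\ref{prpext} is that of Meyer~\cite{meyer}.
Analyticity is obtained with Angenent's parameter trick~\cite{angenent}.
Reflection positivity is derived from monotonicity as in~\cite{JR}, and thermality from reflection positivity
as in~\cite{KL}.

\section{Mathematical Preliminaries} \label{secprelim}
All manifolds are four-dimensional, and Lorentzian metrics have signature~$(-,+,+,+)$.
We write~$\Delta=\nabla^* \nabla$ and~$\Delta_H = d \delta + \delta d$.
A prime on~$d$ refers to the second argument of a kernel. The classical stress tensor
\[ \Theta(F \otimes F)_{ab} = F_{ac} F_b{}^c - \tfrac{1}{4}\, g_{ab}\, F_{cd} F^{cd} \]
defines a linear map~$\Theta$ from~$\Lambda^2 \otimes \Lambda^2$ to trace-free symmetric tensors.
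It satisfies~$\Theta_{e^{2 \varphi} g} = e^{-2 \varphi}\, \Theta_g$.

\subsection{The Renormalized Stress Tensor}
The Hadamard parametrix of~$\Delta_H$ on one-forms is
\[ H_\ell = \frac{1}{8 \pi^2} \Big( \frac{U}{\sigma} + V \log \frac{\sigma}{\ell^2} \Big) \:,
\qquad V \sim \sum_{j \geq 0} V_j\, \sigma^j \:, \]
where~$\sigma$ is half the squared geodesic distance. In the Lorentzian case, $\sigma$ is replaced
by~$\sigma + i0\,(t-t')$. The coefficients are symmetric in their two arguments~\cite{kaminski}.
For an analytic metric, the series for~$V$ converges near the diagonal~\cite{friedlander}.

The stress tensor involves only the field strength. On a globally hyperbolic space-time we therefore use the
$*$-algebra generated by a hermitian two-form~$F$ with
\[ dF=0 \:, \qquad \delta F=0 \:, \qquad [F(x), F(y)] = i \hbar\, dd' E(x,y) \:. \]
Here~$E$ is the causal propagator on one-forms, with the sign for which~$iE$ is the antisymmetric part
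of~$H_\ell$. A state is {\em{Hadamard}} if its two-point function~$\omega_2$ satisfies the microlocal spectrum
condition and differs from~$\hbar\, dd' H_\ell$ by a smooth kernel near the diagonal.
This property propagates from a neighborhood of a Cauchy surface to the whole space-time~\cite{SV}.
The right side of~\eqref{SEE} is
\begin{equation} \label{Tlor}
\la T \ra = \Theta \big( (\omega_2 - \hbar\, dd' H_\ell)|_{\mathrm{diag}} \big) + \hbar\, Z(g) \:,
\end{equation}
with a local term~$Z(g)$ specified below.

On a closed Riemannian manifold~$(N,g)$, let~$P_g$ be the orthogonal projection onto exact two-forms,
and let~$S_g$ be its kernel. The kernel is conformally invariant and solves Maxwell's equations off the diagonal.
The Riemannian stress tensor is
\begin{equation} \label{Triem}
T_\ell(g) = \Theta \big( (S_g - dd' H_\ell)|_{\mathrm{diag}} \big) + Z(g) \:.
\end{equation}
We use the following standard facts; see~\cite{BO}, \cite{ALN} and~\cite[Chapter~6]{BD}.
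They are identities between local coefficients and hold in both signatures.
\begin{itemize}
\item[(T1)] There is a tensor~$Z(g)$, given by a universal polynomial of dimension four in the curvature and its
derivatives, for which~\eqref{Tlor} and~\eqref{Triem} are divergence-free.
\item[(T2)] Then~$\tr T_\ell(g) = \tr Z(g) = \beta\, \Delta R + (\text{terms quadratic in the curvature})$
with a constant~$\beta$.
\item[(T3)] $T_\ell(g) = T_1(g) - b \log \ell \;\B(g)$, where~$b=1/(80 \pi^2)$ and~$\B$ is the $L^2$-gradient
of~$\int W_{abcd} W^{abcd}$ (a multiple of the Bach tensor).
\end{itemize}
One may add to~$Z$ the gradients of~$\int W^2$ and~$\int R^2$. The second changes~$\beta$ at will.
We fix any choice of~$Z$ with
\begin{equation} \label{beta}
\beta \geq 0 \:.
\end{equation}
The trace of~\eqref{SEE} contains~$(1+\hbar \beta \Delta) R$, so~\eqref{beta} says that the scalar mode is
absent or non-tachyonic. Throughout, we assume~$0<\ell \leq 1$ and~$0 < \hbar \leq \ell^2$ and set
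\[ \varepsilon = \hbar/\ell^2 \:, \qquad \eta = \hbar\, \big(1+|\log \ell| \big) \leq \varepsilon \:. \]
Constants denoted by~$C$, $c$ or~$\delta$ do not depend on~$\hbar$ or~$\ell$.

\subsection{Instantons}
Fix a closed two-form~$F_0$ on~$N$, and let~$F_g = (1-P_g) F_0$ be the harmonic form in its class.
This class specifies the topological sector. The Riemannian semiclassical equations are
\begin{equation} \label{Edef}
\E_\hbar(g) := \Ein(g) + \Lambda g - \Theta(F_g \otimes F_g) - \hbar\, T_\ell(g) = 0 \:.
\end{equation}
For every metric~$g$, the tensor~$\E_\hbar(g)$ is divergence-free.

\begin{Def} An {\bf{instanton}} consists of a closed connected analytic manifold~$N$, an analytic Riemannian
metric~$g_0$ and a harmonic form~$F_0$ with~$\E_0(g_0)=0$, and a compact (possibly trivial) group~$\Gamma$ of
isometries which preserve~$F_0$ up to sign. It is {\bf{non-degenerate}} if the equation
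\[ D\E_0(g_0)\, (2 \varphi g_0 + u) = 0 \]
has no non-zero smooth $\Gamma$-invariant solution~$(\varphi, u)$ with~$u$ trace-free and divergence-free.
\end{Def}

Let~$\K$ be the conformal Killing operator of~$g_0$. Every symmetric tensor has an orthogonal
decomposition~$\psi g_0 + \K \xi + u$ with~$u$ trace-free and divergence-free.
The projection~$\Pi$ onto the last summand is a pseudodifferential operator of order zero.

\subsection{Dyadic Decompositions}
Using the metric~$g_0$, we set~$\A = (1+\Delta)^{1/2}$ on functions and
\[ \A = \big( 1 + \Pi \Delta \Pi + (1-\Pi) \Delta (1-\Pi) \big)^{1/2} \]
on symmetric tensors. This is a positive elliptic operator of order one with scalar principal symbol.
It commutes with~$\Pi$ and~$\Gamma$. A dyadic partition of unity in~$\A$ gives a
decomposition~$v = \sum_\lambda v_\lambda$ with~$\lambda=1,2,4,\ldots$, and we
put~$v_{<\lambda} = \sum_{\mu<\lambda} v_\mu$.
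The following facts are standard; see~\cite[Chapter~XII]{taylor1} and~\cite{taylor2}.
\begin{itemize}
\item[(D1)] Let~$B$ be a pseudodifferential operator of order~$r \geq 0$, and let~$|\mu^j \psi^{(j)}(\mu)| \leq a$
for~$\mu \sim \lambda$ and sufficiently many~$j$.
Then~$\|B \psi(\A) v_\lambda\|_{C^k} \leq C a \lambda^{k+r} \|v_\lambda\|_\infty$.
\item[(D2)] For non-integer~$s>0$, the H\"older norm~$\|v\|_{C^s}$ is equivalent
to~$\sup_\lambda \lambda^s \|v_\lambda\|_\infty$.
\item[(D3)] If~$0<s<1$ and~$\|v^{(\lambda)}\|_{C^k} \leq \lambda^{k-s}$ for~$k=0,1$,
then~$\|\sum_\lambda v^{(\lambda)}\|_{C^s} \leq C$.
\end{itemize}

\section{The Stress Tensor as a Function of the Metric} \label{secT}
In this section we allow complex metrics, so that Cauchy's inequalities are available.

\subsection{The Estimate at a Single Scale}
\begin{Lemma} \label{lemscale}
There are~$\delta_0>0$ and an integer~$K$ with the following property.
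The tensor~$T_\ell(g)$ extends to smooth complex metrics with~$\|g-g_0\|_\infty < \delta_0$, and it is holomorphic on
finite-dimensional families of such metrics. If~$\lambda \geq 1$ and~$\|g\|_{C^k} \leq C_0 \lambda^k$
for all~$k \leq K$, then
\begin{equation} \label{scale}
\|T_{1/\lambda}(g)\|_{C^k} \leq C \lambda^{4+k} \qquad \text{for~$k=0,1$}\:,
\end{equation}
where~$C$ depends on~$C_0$ but not on~$\lambda$.
\end{Lemma}
\begin{proof}
On two-forms write~$*_g = *_{g_0} (1+\mathsf{k})$. The endomorphism~$\mathsf{k}$ is an algebraic function of~$g$,
and~$|\mathsf{k}| \leq 1/2$ if~$\delta_0$ is small. The projection onto exact forms along $g$-co-closed forms is
\begin{equation} \label{Pform}
P_g = (1+P_{g_0} \mathsf{k})^{-1} P_{g_0} (1+\mathsf{k}) \:.
\end{equation}
This formula is holomorphic in~$g$ and shows that~$\|P_g\|_{L^2 \rightarrow L^2} \leq 3$.
Moreover, $P_g$ is symmetric for the bilinear form defined by~$g$, and~$\Delta_H P_g = d \delta$.

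In a chart, replace~$\sigma$, $U$ and~$V$ by their Taylor polynomials in~$x-y$ of a high fixed degree, and call the
resulting kernel~$H'_\ell$. The Taylor coefficients are polynomials in~$g^{-1}$ and the derivatives of~$g$.
Hence~$H'_\ell$ is defined for complex metrics, in a neighborhood of the diagonal
where~$\re \sigma \geq c |x-y|^2$. It is a fundamental solution in each variable up to an error of class~$C^4$.
This is a statement about finitely many Taylor coefficients, so it carries over from real to complex metrics.
For real metrics, replacing~$H_\ell$ by~$H'_\ell$ does not change~\eqref{Triem}.
The difference~$w = S_g - dd' H'_\ell$ satisfies the elliptic equation
\begin{equation} \label{well}
(\Delta_{H,x} + \Delta_{H,y})\, w = \rho \:,
\end{equation}
where~$\rho$ is of class~$C^2$ and is determined locally by~$g$.
Thus~$w$ is of class~$C^1$ and depends holomorphically on~$g$, and~\eqref{Triem} defines the extension.

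To prove~\eqref{scale}, we use the identity~$T_{1/\lambda}(g) = \lambda^2\, T_1(\lambda^2 g)$ and dilate the
coordinates by the factor~$\lambda$. In the new coordinates, $\lambda^2 g$ is uniformly elliptic and bounded
in~$C^K$. On a ball of fixed small radius, the distribution~$dd'H'_1$ is therefore bounded in a fixed negative
Sobolev space, and~$\rho$ is bounded in~$C^2$. The $L^2$-norm of two-forms is invariant under the rescaling.
So the bound on~$P_g$ shows that~$S_g$ is bounded in a fixed negative Sobolev space as well.
The interior estimate for~\eqref{well} now bounds~$w$ in~$C^1$. Hence~$T_1(\lambda^2 g)$ is bounded in~$C^1$ in the
dilated coordinates, which is~\eqref{scale}.
\end{proof}

\subsection{Conformal Variations}
\begin{Lemma} \label{lemconf}
For every smooth function~$\varphi$,
\[ \frac{d}{dz}\Big|_{z=0} e^{2z \varphi}\, T_\ell(e^{2z \varphi} g)
= 2 \beta\, (\nabla \nabla + g \Delta)\, \Delta \varphi + \sum_{j=0}^2 \mathcal{R}_{4-j} * \nabla^j \varphi \:, \]
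where~$\mathcal{R}_d$ is a universal curvature polynomial of dimension~$d$, independent of~$\ell$,
and the star denotes contractions.
\end{Lemma}
\begin{proof}
The kernel~$S_g$ does not change. Therefore the left side is the variation of~$e^{2z\varphi} Z$ minus~$\Theta$ applied
to the coincidence limit of the variation of~$dd'H_\ell$. This limit can be read off from the Taylor coefficients
of~$\sigma$, $U$ and~$V$. It is thus a covariant linear differential operator in~$\varphi$ whose coefficients are
polynomials in the jets of~$g$. By~(T3) and the conformal covariance of~$\B$, the left side does not depend
on~$\ell$. Rescaling the metric then shows that it has dimension four.
Since there is no curvature polynomial of dimension one, it has the stated form, with leading
term~$c_1 \nabla \nabla \Delta \varphi + c_2\, g \Delta^2 \varphi$.
At a flat metric, (T1) gives~$c_1=c_2$. The variation of~$R$ is~$6 \Delta \varphi$, so~(T2)
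gives~$4c_2-c_1 = 6 \beta$.
\end{proof}

\subsection{Extension to Metrics of Finite Regularity}
We write metrics in the form
\[ g = e^{2 \varphi} (g_0+u) \qquad \text{and set} \qquad \tilde{T}(\varphi, u) = e^{2 \varphi}\, T_\ell(g) \:. \]
For the moment, $u$ is any symmetric tensor. We introduce the weights
\[ n(\lambda) = 1 + \hbar \beta \lambda^2 \:, \qquad m(\lambda) = 1 + 2 \hbar b\, \lambda^2 \log(2+\ell \lambda) \]
and, for~$s \in \{\frac{1}{4}, \frac{1}{2} \}$, the Banach space~$X^s$ with norm
\[ \|(\varphi, u)\|_s = \sup_\lambda \lambda^{2+s} \big( n(\lambda)\, \|\varphi_\lambda\|_\infty
+ m(\lambda)\, \|u_\lambda\|_\infty \big) \:. \]
This norm controls the $C^{2+s}$-norm. Both weights increase, and they decrease after division by~$\lambda^3$.
By interpolation, an operator on~$\varphi$ or on~$u$ which is bounded on~$C^{3/2}$ and on~$C^{13/2}$ is therefore
bounded on~$X^s$, uniformly in~$\hbar$ and~$\ell$.

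\begin{Prp} \label{prpext}
There are~$\delta, C>0$ such that~$\hbar \tilde{T}$ extends from smooth pairs to a holomorphic map
\[ \hbar \tilde{T} \::\: \big\{ \|(\varphi, u)\|_s < \delta \big\} \rightarrow C^s
\qquad \text{with} \qquad \|\hbar \tilde{T}\|_{C^s} \leq C \:. \]
The extensions for the two values of~$s$ agree.
\end{Prp}
\begin{proof}
We add the dyadic pieces of~$u$ and~$\varphi$ one at a time. Let~$k \in \{0,1\}$.

Consider the metrics belonging to~$(\varphi_{<\lambda},\, u_{<\lambda} + z u_\lambda)$
with~$|z| \leq \delta_1/\|u_\lambda\|_\infty$, where~$\delta_1$ is small and fixed.
By~(D1), they satisfy the assumptions of Lemma~\ref{lemscale}. According to~(T3),
\begin{equation} \label{split}
T_\ell(g) = T_{1/\lambda}(g) - b \log(\ell \lambda)\, \B(g) \:.
\end{equation}
On this disc, both~$T_{1/\lambda}(g)$ and~$\B(g)$ have $C^k$-norm at most~$C \lambda^{4+k}$.
If~$\delta$ is small, the radius of the disc is at least two. Cauchy's inequality then yields
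\[ \big\| \tilde{T}(\varphi_{<\lambda}, u_{<2\lambda}) - \tilde{T}(\varphi_{<\lambda}, u_{<\lambda}) \big\|_{C^k}
\leq C \lambda^{4+k} \big( 1+|\log (\ell \lambda)| \big) \|u_\lambda\|_\infty \:. \]

Next consider the metrics belonging to~$(\varphi_{<\lambda} + z \varphi_\lambda,\, u_{<2\lambda})$
with~$0 \leq z \leq 1$. Their $C^{2+j}$-norms are at most~$C_j \lambda^j$. Integrating Lemma~\ref{lemconf}
over~$z$ gives
\[ \big\| \tilde{T}(\varphi_{<2\lambda}, u_{<2\lambda}) - \tilde{T}(\varphi_{<\lambda}, u_{<2\lambda}) \big\|_{C^k}
\leq C \lambda^{k} (\beta \lambda^4 + \lambda^2)\, \|\varphi_\lambda\|_\infty \:. \]

Since~$\hbar \leq \ell^2$, we have~$\hbar \lambda^2 (1+|\log (\ell \lambda)|) \leq C m(\lambda)$.
After multiplication by~$\hbar$, both differences are thus bounded by~$C \lambda^{k-s}$.
Moreover, $\hbar \tilde{T}(0,0)=O(\eta)$. By~(D3), the maps~$\hbar \tilde{T}(\varphi_{<\lambda}, u_{<\lambda})$
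are uniformly bounded in~$C^s$ and converge uniformly in~$C^0$.
Each of them depends holomorphically on finitely many spectral components.
So the limit is bounded and holomorphic with values in~$C^s$.
For smooth pairs the limit is~$\hbar \tilde{T}(\varphi,u)$, because Lemma~\ref{lemscale} with~$\lambda=1$ and
Cauchy's inequality show that~$T_\ell$ is continuous in the $C^\infty$-topology.
\end{proof}

The classical terms in~\eqref{Edef} are also bounded holomorphic maps from this ball to~$C^s$.
For the Maxwell term this follows from~\eqref{Pform}, since~$P_{g_0}$ is bounded on~$C^s$.
Thus~$\E_\hbar$ is defined on the ball. Every element of~$X^{1/2}$ is a limit of smooth pairs in~$X^{1/4}$.
Two properties of~$\E_\hbar$ therefore persist on a small ball in~$X^{1/2}$.
It is covariant under smooth diffeomorphisms close to the identity, and
\begin{equation} \label{bianchi}
\int_N \la \E_\hbar(g), \L_\xi g \ra_g\, d\mu_g = 0 \qquad \text{for all vector fields~$\xi$ of class~$C^1$}\:.
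\end{equation}

\section{Construction of Riemannian Solutions} \label{secriem}
From now on~$s=1/2$. Let~$X \subset X^s$ be the subspace where~$\Pi u=u$, and let~$Y$ be the space of pairs of
class~$C^s$ with the same constraint. We study the reduced equations
\[ \F(\varphi, u) := \big( \tr_g \E_\hbar(g),\; \Pi\, \E_\hbar(g) \big) = 0 \:. \]
The map~$\F$ takes values in~$Y$. It is holomorphic and uniformly bounded on a fixed ball in~$X^s$,
and~$\F(0)=O(\eta)$.

\subsection{The Linearized Equations}
Set~$\mathsf{M} = \mathrm{diag}(n(\A), m(\A))$ and~$\mathsf{D} = \mathrm{diag}(-6, \frac{1}{2})$.
By~(D1) and~(D2), the operator~$\A^2 \mathsf{M} : X \rightarrow Y$ and its inverse are uniformly bounded.
Let~$L_\hbar$ be the derivative of~$\F|_X$ at the origin, and let~$L_0$ be the corresponding classical operator.

\begin{Lemma} \label{lemlin}
The operator~$L_0 \A^{-2} - \mathsf{D}$ is compact on~$Y$. In the operator norm of~$Y$,
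\[ L_\hbar\, \mathsf{M}^{-1} \A^{-2} \rightarrow L_0\, \A^{-2} \qquad \text{as~$\varepsilon \rightarrow 0$}\:. \]
If the instanton is non-degenerate, then~$L_0 \A^{-2}$ is invertible on the invariant subspace~$Y^\Gamma$.
\end{Lemma}
\begin{proof}
We have~$\tr_g \E_0 = 4 \Lambda - R$. Up to terms of order zero, the variation of~$R$ is~$6 \Delta \varphi$, and that
of~$\Ein$ is~$\frac{1}{2} \Delta u - 2 (\nabla \nabla + g_0 \Delta) \varphi$.
The projection~$\Pi$ annihilates Hessians and multiples of~$g_0$. The variation of the Maxwell term has order zero
by~\eqref{Pform}. Hence
\[ L_0 = \mathsf{D} \A^2 + K_0 \]
with a pseudodifferential operator~$K_0$ of order zero. This proves the first claim.

We now go through the quantum terms. By~(T2), their contribution to the first component
is~$-6 \hbar \beta \A^4 \varphi$, plus~$\hbar$ times an operator of order two in~$(\varphi, u)$.
By Lemma~\ref{lemconf}, the contribution of~$\varphi$ to the second component is~$O(\eta)$ times an operator of
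order two, because~$\Pi$ annihilates the leading term. These operators of order two tend to zero
as maps from~$X$ to~$Y$.

It remains to treat the contribution of~$u$ to the second component. Let~$O(a)$ stand for a tensor
whose $C^k$-norm is at most~$C a \lambda^k \|u_\lambda\|_\infty$ for~$k=0,1$.
Lemma~\ref{lemscale}, Cauchy's inequality and~\eqref{split} give
\[ -DT_\ell(g_0)\, u_\lambda = b \log(\ell \lambda)\, D\B(g_0)\, u_\lambda + O(\lambda^4) \:. \]
On trace-free, divergence-free tensors, $D\B(g_0)$ agrees with~$\Delta^2$, and hence with~$\A^4$, up to terms of
order three. Using~(D1) and~$\ell \leq 1$, we obtain
\[ -\hbar\, DT_\ell(g_0)\, u_\lambda = \hbar b\, \A^4 \log(2+\ell \A)\, u_\lambda
+ O\big( \lambda^2 m(\lambda)\, e(\lambda) \big) \:, \quad
e(\lambda) := \frac{\hbar \lambda^2 \big(1+\log_+ \frac{1}{\ell \lambda} \big)}{m(\lambda)} \:. \]
If~$\ell \lambda \leq \varepsilon^{-1/4}$, then~$e(\lambda) \leq C \varepsilon^{1/2}$.
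Otherwise, $e(\lambda) \leq C/|\log \varepsilon|$. By~(D3), the sum of the error terms tends to zero as a map
from~$X$ to~$C^s$.

Altogether, $L_\hbar = \mathsf{D} \A^2 \mathsf{M} + K_0 + o(1)$ as operators from~$X$ to~$Y$.
Finally, (D1) and~(D2) show that~$\A^{-2} (\mathsf{M}^{-1}-1) \rightarrow 0$ in norm. This proves the second claim.

An element of the kernel of~$L_0$ is smooth by ellipticity. For such an element, the
tensor~$D\E_0(g_0)(2 \varphi g_0+u)$ is trace-free, is divergence-free by the linearized Bianchi identity,
and is annihilated by~$\Pi$. So it vanishes. Non-degeneracy thus implies that~$L_0 \A^{-2}$ is injective
on~$Y^\Gamma$. Being a compact perturbation of~$\mathsf{D}$, it is invertible there.
\end{proof}

\subsection{Existence and Analyticity}
We shall use the implicit function theorem in the following form. Let~$\Psi$ be a holomorphic map between Banach
spaces, and suppose that a ball around the origin, a bound for~$\Psi$ on it and a bound for~$D\Psi(0)^{-1}$ are given.
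Cauchy's inequalities then control the second derivative. Hence there are~$\delta$ and~$C$, depending only on these
data, such that
\begin{equation} \label{IFT}
\|y-y'\| \leq C\, \|\Psi(y)-\Psi(y')\| \qquad \text{for~$\|y\|, \|y'\| \leq \delta$}\:,
\end{equation}
and~$\Psi$ has a zero in this smaller ball if~$\|\Psi(0)\| \leq \delta/C$.
The zero depends holomorphically on parameters.

\begin{Prp} \label{prpexist}
Suppose that the instanton is non-degenerate. There is~$\delta>0$ such that for small~$\varepsilon$, the
equation~$\E_\hbar(g)=0$ has exactly one solution~$(\varphi, u) \in X^\Gamma$ of norm at most~$\delta$.
It is real, and its norm is at most~$C \eta$.
\end{Prp}
\begin{proof}
The map~$\F$ commutes with~$\Gamma$ and with complex conjugation. By Lemma~\ref{lemlin} and~\eqref{IFT}, it has a
unique small zero in~$X^\Gamma$, which is real and of size~$O(\eta)$.

We must show that the full tensor~$\E = \E_\hbar(g)$ vanishes. Since~$\Pi \E=0$, we can
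write~$\E = \psi g_0 + \K \xi$ with~$\xi \in C^{1+s}$ orthogonal to~$\ker \K$.
Ellipticity gives~$\|\xi\|_{H^1} \leq C \|\K \xi\|_{L^2}$.
The equation~$\tr_g \E=0$ gives~$|\psi| \leq C \eta\, |\K \xi|$.
We normalize~$\K \xi$ to be the trace-free part of~$\L_\xi g_0$ and insert~$\xi$ into~\eqref{bianchi}.
As~$\|g-g_0\|_{C^1} \leq C \eta$, the result is
\[ \|\K \xi\|_{L^2}^2 \leq C \eta\, \|\K \xi\|_{L^2}^2 \:. \]
Hence~$\K \xi$ and~$\psi$ vanish.
\end{proof}

\begin{Prp} \label{prpanalytic}
For small~$\varepsilon$, the metric~$g$ of Proposition~\ref{prpexist} is analytic. It extends holomorphically to a
complex neighborhood of~$N$ which does not depend on~$\hbar$ or~$\ell$, and~$|g-g_0| \leq C \eta$ there.
\end{Prp}
\begin{proof}
Choose finitely many analytic vector fields~$\xi_j$ which span every tangent space, for example gradients of
eigenfunctions of~$\Delta$. Let~$\phi_a$ be the time-one flow of~$\sum_j a_j \xi_j$, and set
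\[ g^a = \phi_a^* g_0 \:, \qquad u^a = g^a - g_0 \:. \]
These tensors extend holomorphically to small complex~$a$, and~$\E_0(g^a)=0$.
We set up an equation for the pull-back of our solution which is holomorphic in~$a$.

Let~$\mathcal{G}_a v = (\tr_{g^a} v, \Div_{g^a} v)$. Since~$(1-\Pi) v$ is determined by~$\mathcal{G}_0 v$,
there is a pseudodifferential operator~$\mathcal{Q}$ with values in the range of~$1-\Pi$ such
that~$\mathcal{Q} \mathcal{G}_0 = 1-\Pi$. The operators~$\mathcal{Q} \mathcal{G}_a$ have order zero and are
holomorphic in~$a$.

On the whole space~$Y$, the operator~$L_0 \A^{-2}$ is Fredholm of index zero.
Since analytic sections are dense, we can choose finitely many analytic pairs~$e_i$ and elements~$z_i \in Y$ such
that~$(L_0 + \sum_i z_i \la e_i, \cdot \ra)\, \A^{-2}$ is invertible.
Let~$l_i^a$ be the $L^2(g^a)$-pairing with~$\phi_a^* e_i$, and put~$c_i = l_i^0(\varphi, u) = O(\eta)$.
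On a ball in~$X^s$ we define
\[ \Psi_a(\varphi', u') = \Big( \F(\varphi', u') + \sum_i \big( l_i^a(\varphi', u'-u^a) - c_i \big) z_i \:,\;
\mathcal{Q} \mathcal{G}_a (u'-u^a) \Big) \:. \]
The second component lies in the range of~$1-\Pi$ and is measured in the norm of~$X^s$.
The map~$\Psi_a$ is jointly holomorphic and uniformly bounded.
The derivative of~$\Psi_0$ at the origin is block triangular. Its diagonal blocks are the identity and an operator
which is uniformly invertible by Lemma~\ref{lemlin}. Moreover, $\Psi_a(0,u^a) = O(\eta)$.
Hence for~$|a| \leq a_0$, with~$a_0$ independent of~$\hbar$ and~$\ell$, the map~$\Psi_a$ has a unique small zero.
This zero is holomorphic in~$a$ and lies within distance~$C \eta$ of~$(0,u^a)$.

For real~$a$, the pair~$(\phi_a^* \varphi,\, \phi_a^* u + u^a)$ represents the metric~$\phi_a^* g$.
By covariance it is a zero of~$\Psi_a$. Its norm is~$O(\eta+|a|)$, because pull-backs are uniformly bounded
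on~$X^s$. It is therefore the zero just found. So for every~$p \in N$, the
function~$a \mapsto (\phi_a^* g - g^a)(p)$ extends holomorphically to~$|a| \leq a_0$ and is bounded by~$C \eta$.
As~$a \mapsto \phi_a(p)$ is an analytic submersion at~$a=0$, the claim follows.
\end{proof}

We collect these results and add the relation to perturbation theory.
\begin{Thm} {\bf{(deformation of instantons)}} \label{thmriem}
Let~$(N, g_0, F_0, \Gamma)$ be a non-degenerate instanton, and assume~\eqref{beta}.
There are~$\varepsilon_0, C>0$ such that for all~$0<\ell \leq 1$ and~$0<\hbar \leq \varepsilon_0 \ell^2$,
the equations~\eqref{Edef} have a $\Gamma$-invariant analytic solution~$g$ with~$|g-g_0| \leq C \eta$ on a fixed
complex neighborhood of~$N$. It is unique in the sense of Proposition~\ref{prpexist}.
For fixed~$\ell$, the formal power series solution in~$\hbar$ is asymptotic to~$g$ in every $C^k$-norm.
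\end{Thm}
\begin{proof}
Only the last statement is left. The operator~$L_0$ is invertible on smooth invariant pairs.
Hence~$\F=0$ has a unique formal solution~$\sum_{j \geq 1} \hbar^j y_j$ with smooth invariant coefficients.
Its partial sum~$y^{(J)}$ satisfies~$\F(y^{(J)}) = O(\hbar^{J+1})$, because~$T_\ell$ is holomorphic on
finite-dimensional families. By~\eqref{IFT}, it differs from the exact solution by~$O(\hbar^{J+1})$ in~$C^2$.
The metric of~$y^{(J)}$ thus approximates~$g$ to this order in~$C^2$, and both are bounded in every~$C^k$.
Since~$J$ is arbitrary, interpolation gives the claim.
\end{proof}

\section{Continuation to Lorentzian Signature} \label{seclor}
We now assume that~$\Gamma$ contains a {\em{reflection}}. By this we mean an involution~$\iota$
with~$\iota^* F_0 = F_0$ whose fixed point set is a hypersurface~$\Sigma$, such that~$N \setminus \Sigma$ is the
disjoint union of two open sets~$N_\pm$ which are exchanged by~$\iota$.
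Let~$g$ be the metric of Theorem~\ref{thmriem}. We omit it from the notation for~$P$ and~$S$.

In Gaussian coordinates around~$\Sigma$ we have~$g = d\tau^2 + h_\tau$, where~$h_\tau$ is analytic and even in~$\tau$.
For small~$t_0$, the substitution~$\tau = it$ gives the globally hyperbolic space-time
\[ M_0 = (-t_0, t_0) \times \Sigma \:, \qquad g_L = -dt^2 + h_{it} \:. \]
The form~$F_g$ is analytic and $\iota$-invariant. It therefore continues to a real solution~$F_L$ of Maxwell's
equations on~$M_0$.

\begin{Lemma} {\bf{(reflection positivity)}} \label{lemRP}
If~$j$ is a complex distributional two-form with compact support in~$N_-$,
then~$\la \iota^* \bar{j}, P j \ra \geq 0$, where the pairing is bilinear.
\end{Lemma}
\begin{proof}
The kernel~$S$ is real, symmetric, $\iota$-invariant and smooth on~$N_+ \times N_-$.
We may therefore assume that~$j$ is real and smooth. With~$j_\pm = j \pm \iota^* j$,
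\[ 4 \la \iota^* j, P j \ra = \la j_+, P j_+ \ra - \la j_-, P j_- \ra \:, \qquad
\la j_\pm, P j_\pm \ra = \max_\alpha \big( 2 \la j_\pm, d\alpha \ra - \|d\alpha\|^2 \big) \:. \]
The maximum is taken over square-integrable one-forms with square-integrable differential.
For~$j_-$ it is attained at a smooth odd form~$\alpha$. Restrict~$\alpha$ to~$N_-$ and extend it evenly.
The tangential components match along~$\Sigma$, so the extension is admissible.
It gives the same value for~$j_+$ as~$\alpha$ does for~$j_-$.
\end{proof}

For~$x=(t,\mathbf{x})$ and~$y=(t',\mathbf{y})$ in~$M_0$ and small~$\nu>0$, we want to define
\[ S_\nu(x,y) = S\big( (it+\nu, \mathbf{x}),\, (it'-\nu, \mathbf{y}) \big) \]
by analytic continuation, with~$d\tau = i\, dt$ and~$d\tau' = i\, dt'$.

\begin{Lemma} \label{lemcont}
There is~$t_0>0$, independent of~$\hbar$ and~$\ell$, such that~$S_\nu$ is well-defined and converges
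as~$\nu \searrow 0$ to a bisolution~$\omega$ of Maxwell's equations on~$M_0$.
The restrictions to~$t=t'=0$ converge as well.
Near the diagonal, $\omega - dd'H_\ell$ is the analytic continuation of the Riemannian kernel~$S - dd'H_\ell$.
At spacelike separation, $\omega$ is smooth and symmetric.
\end{Lemma}
\begin{proof}
The functions~$\sigma$, $U$ and~$V$ are analytic near the diagonal. By analytic elliptic regularity
for~$\Delta_{H,x} + \Delta_{H,y}$, the same holds for~$w = S - dd'H_\ell$, and~$S$ is analytic off the diagonal.
The sizes of the complex domains depend only on the bounds in Proposition~\ref{prpanalytic}.
We fix a small~$r_0$ and choose~$t_0 \ll r_0$. If~$d(\mathbf{x}, \mathbf{y}) > r_0$, then~$x$ and~$y$ are spacelike
separated, and the continuation is analytic up to~$\nu=0$.

For~$d(\mathbf{x}, \mathbf{y}) < 2r_0$ we continue the expression~$dd'H_\ell + w$.
In terms of the Lorentzian function~$\sigma$, the continuation of the Riemannian one is
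\[ \sigma_\nu = \sigma + i \nu\, p + \nu^2 p' + O(\nu^3) \]
with real functions~$p$ and~$p'$. In flat space, $p=2(t-t')$ and~$p'=2$.
For small~$r_0$ we thus have~$p' \geq 1$, and~$p/(t-t') \geq 1$ at causal separation.
If~$\sigma \geq -\nu^2/2$, then~$\re \sigma_\nu \geq c\, (\nu^2+|\sigma|)$.
Otherwise~$|t-t'| \geq c \nu$, so that~$\im \sigma_\nu$ has the sign of~$t-t'$ and modulus at least~$c \nu^2$.
In both cases, $\sigma_\nu \notin (-\infty, 0]$ and~$|\sigma_\nu| \geq c\, |\sigma|$.
Hence~$S_\nu$ is well-defined, and~$\log \sigma_\nu$ converges in~$L^1_{\mathrm{loc}}$
to~$\log (\sigma + i0\,(t-t'))$. The identity
\[ \nabla^a \nabla_a \log \sigma = (\nabla^a \nabla_a \sigma - 2)\, \sigma^{-1} \:, \]
whose bracket is close to two, shows that~$\sigma_\nu^{-1}$ converges to the corresponding boundary value.
So~$S_\nu \rightarrow dd'H_\ell + w$ as distributions.

In each variable, $S_\nu$ solves Maxwell's equations for a metric which converges smoothly to~$g_L$.
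Hence~$\omega$ is a bisolution. These equations express time derivatives by spatial ones.
The convergence therefore holds in the space of smooth functions of~$(t,t')$ with values
in~$\mathcal{D}'(\Sigma \times \Sigma)$, and in particular at~$t=t'=0$.
\end{proof}

\begin{Thm} {\bf{(Lorentzian solutions)}} \label{thmlor}
In the setting of Theorem~\ref{thmriem}, suppose that~$\Gamma$ contains a reflection.
Then~$F_L$ and~$\hbar \omega$ are the mean and the truncated two-point function of a quasi-free Hadamard state
on~$(M_0, g_L)$. The metric and this state solve the semiclassical Einstein equations~\eqref{SEE}.
\end{Thm}
\begin{proof}
By Lemma~\ref{lemcont}, the kernel~$\omega$ has Hadamard form. As~$w$ is symmetric, the antisymmetric part
of~$\omega$ is that of~$dd'H_\ell$, namely~$i\, dd'E$.

It remains to check positivity. By Maxwell's equations, any smeared field can be written
as~$\int_\Sigma (v^{kl} F_{kl} + v^k F_{tk})$ with smooth complex densities~$v$ on~$\Sigma$.
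Note that~$F_{tk} = i F_{\tau k}$. Let~$j$ be the distributional two-form supported on~$\{\tau=-\nu\}$ which
represents the functional~$\int (v^{kl} F_{kl} + i v^k F_{\tau k})$.
The reflection reverses the sign of~$F_{\tau k}$. Therefore~$\iota^* \bar{j}$ represents the
functional~$\int (\bar{v}^{kl} F_{kl} + i \bar{v}^k F_{\tau k})$ on~$\{\tau=\nu\}$.
Lemmas~\ref{lemRP} and~\ref{lemcont} now give
\[ \omega(\bar{v}, v) = \lim_{\nu \searrow 0}\, \la \iota^* \bar{j}, P j \ra \geq 0 \:. \]
Hence the quasi-free state exists. Its full two-point function is~$F_L \otimes F_L + \hbar \omega$.
By Lemma~\ref{lemcont}, the tensor~\eqref{Tlor} is the analytic continuation
of~$\Theta(F_g \otimes F_g) + \hbar\, T_\ell(g)$. So~\eqref{SEE} is the continuation of~\eqref{Edef}.
\end{proof}

\section{Construction of Black Holes} \label{secBH}
Let~$\Lambda=3$ and~$0<q<1/4$. The function~$f_0$ in~\eqref{f0} is positive between the two zeros~$r_1<r_2$ determined
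by~$r_1+r_2=1$ and~$r_1 r_2=q$. One computes
\[ f_0'(r_1) = -f_0'(r_2) = 2 \kappa \:, \qquad \kappa = r_2-r_1 = \sqrt{1-4q} \:. \]
If~$\vartheta = \kappa \tau$ has period~$2\pi$, then
\[ g_0 = f_0\, d\tau^2 + \frac{dr^2}{f_0} + r^2\, d\Omega^2 \:, \qquad F_0 = \sqrt{2}\, q\, \mathrm{vol}_{S^2} \]
is an instanton on~$N=S^2 \times S^2$ with~$\Gamma = \mathrm{O}(2) \times \mathrm{O}(3)$.
(In this section~$\tau$ is the Killing time rather than the Gaussian coordinate.)
The map~$\vartheta \mapsto -\vartheta$ is a reflection with~$\Sigma = S^1 \times S^2$.

Let~$g$ be a smooth invariant metric close to~$g_0$. Its area radius~$r$ is critical only at the two poles of the first
sphere, and it is non-degenerate there. Invariant smooth functions are therefore smooth functions of~$r$, and
\begin{equation} \label{ansatz}
g = \chi^2 f\, d\tau^2 + \frac{dr^2}{f} + r^2\, d\Omega^2 \:, \qquad
f = 1 - \frac{2 \mu(r)}{r} + \frac{q^2}{r^2} - r^2 \:.
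\end{equation}
Smoothness at the poles means that
\begin{equation} \label{poles}
f=0 \quad \text{and} \quad \chi\, |f'| = 2 \kappa \qquad \text{at both ends of the $r$-interval}\:.
\end{equation}
For all these metrics, $F_g=F_0$. The instanton itself has~$\mu=q$ and~$\chi=1$.

\begin{Lemma} \label{lemnondeg}
This instanton is non-degenerate.
\end{Lemma}
\begin{proof}
Let~$h = 2 \varphi g_0 + u$ be an invariant solution of the linearized equations.
A dot denotes the first variation in the direction~$h$. For the metrics~\eqref{ansatz},
\[ (\E_0)^\tau_\tau = -\frac{2 \mu'}{r^2} \:, \qquad (\E_0)^r_r - (\E_0)^\tau_\tau = \frac{2 f \chi'}{r \chi} \:. \]
Hence~$\dot{\mu}$ and~$\dot{\chi}$ are constants. By~\eqref{poles}, the variation of~$f'(r_1)+f'(r_2)$ vanishes,
where~$r_1$ and~$r_2$ now denote the zeros of~$f$. For constant~$\mu$,
\[ r^2 f = -(r-r_1)(r-r_2) \Big( r^2 + (r_1+r_2)\, r - \frac{q^2}{r_1 r_2} \Big) \:, \]
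and consequently
\[ f'(r_1) + f'(r_2) = \frac{(r_2-r_1)^2 (r_1+r_2)}{r_1 r_2} \Big( 1 - \frac{q^2}{(r_1 r_2)^2} \Big) \:. \]
The last factor vanishes at the instanton. So the variation of~$r_1 r_2$ is zero.
On the other hand, $\dot{r}_i = 2 \dot{\mu}/(r_i f_0'(r_i))$, so that this variation equals
\[ \frac{\dot{\mu}}{\kappa} \Big( \frac{r_2}{r_1} - \frac{r_1}{r_2} \Big) \:. \]
We conclude that~$\dot{\mu}=0$ and~$\dot{r}_i=0$, and then~$\dot{\chi}=0$ by~\eqref{poles}.

The variation~$\dot{r}$ of the area radius thus vanishes at the poles. Hence~$\xi = \dot{r}\, \partial_r$ is a smooth
vector field on~$N$, and~$h = \L_\xi g_0$. Taking trace-free parts gives~$u = \K \xi$.
Since~$u$ is orthogonal to the range of~$\K$, it vanishes, and~$\xi$ is a conformal Killing field.
Comparing the $\tau\tau$-component of~$\L_\xi g_0$ with the angular components yields~$\dot{r}\, (f_0/r^2)'=0$.
Therefore~$\xi=0$ and~$\varphi=0$.
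\end{proof}

Suppose that~$f$ and~$\chi>0$ are analytic on an interval~$I$, and that~$f$ has exactly two zeros, which are
simple and between which it is positive. We take two copies of the static region~$\{f>0\}$ of~\eqref{metric} and join
them by the usual Kruskal charts at both horizons, keeping all points with~$r \in I$.
We call the result the {\em{Kruskal extension}}. It is globally hyperbolic, and the two slices~$\{t=0\}$ together
with the bifurcation spheres form a Cauchy surface~$S^1 \times S^2$.
The spheres in the future region beyond the smaller zero of~$f$ are trapped.

\begin{Thm} {\bf{(semiclassical black holes)}} \label{thmBH}
Let~$\Lambda=3$ and~$0<q<1/4$, and assume~\eqref{beta}. There are~$\varepsilon_0, \delta, C>0$ such that the following
holds whenever~$0<\ell \leq 1$ and~$0<\hbar \leq \varepsilon_0 \ell^2$.
There are analytic functions~$f$ and~$\chi$ on~$I=(r_1-\delta, r_2+\delta)$ satisfying the estimate
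in~\eqref{metric}, and a quasi-free state of the Maxwell field on the Kruskal extension~$M$, with these properties:
\begin{itemize}
\item[(a)] The black hole horizon and the cosmological horizon both have surface gravity~$\kappa$ with respect
to~$\partial_t$.
\item[(b)] The state is Hadamard on all of~$M$ and invariant under rotations and the flow of~$\partial_t$.
Its mean is the magnetic field~$\sqrt{2}\, q\, \mathrm{vol}_{S^2}$.
\item[(c)] The semiclassical Einstein equations~\eqref{SEE} hold on all of~$M$.
\item[(d)] In a static region, the state satisfies the KMS condition for the future-directed Killing time~$t$ with
imaginary period~$2 \pi/\kappa$, that is, at the Hawking temperature~$\hbar \kappa/2\pi$.
\end{itemize}
For fixed~$\ell$, the perturbation series in~$\hbar$ is asymptotic to~$f$ and~$\chi$.
\end{Thm}
\begin{proof}
By Lemma~\ref{lemnondeg}, Theorem~\ref{thmriem} applies and gives an invariant solution, which we write in the
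form~\eqref{ansatz}. Near a pole, choose analytic coordinates~$(x_1,x_2)$ in which~$\mathrm{O}(2)$ acts linearly.
Invariant holomorphic functions are holomorphic in~$x_1^2+x_2^2$, and~$r$ can replace this variable.
Hence~$f$ and~$\chi$ extend to a fixed complex neighborhood of~$[r_1,r_2]$, where they are within~$C \eta$
of~$f_0$ and~$1$. The asymptotic expansion extends to a smaller complex neighborhood by the three-circles theorem.
Property~(a) is~\eqref{poles}.

The substitution~$\tau=it$ in the static regions, and~$x_2 \mapsto i x_2$ near the poles, identifies the
space-time~$M_0$ of Theorem~\ref{thmlor} with a neighborhood of the Cauchy surface~$\Sigma$ in the Kruskal extension.
The size of this neighborhood does not depend on~$\hbar$ or~$\ell$.
The state extends to~$M$ by Maxwell's equations and remains Hadamard.
As~$S$ is $\Gamma$-invariant, the Lie derivatives of~$\omega$ along the Killing fields vanish near~$\Sigma \times \Sigma$.
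They are bisolutions, so they vanish everywhere. This proves~(b).

It follows that both sides of~\eqref{SEE} are invariant under the flow of~$\partial_t$.
They agree near~$\Sigma$. Every orbit in a static region meets~$\Sigma$, and every orbit on a horizon accumulates at a
bifurcation sphere. Every orbit in the remaining regions passes within coordinate distance~$C \sqrt{\delta}$ of a
bifurcation sphere. For small~$\delta$, all orbits therefore meet~$M_0$. This proves~(c).

For~(d), let~$v$ be a test datum as in the proof of Theorem~\ref{thmlor}, with compact support in the open
half~$\{\vartheta=0\}$ of~$\Sigma$. Let~$j_\alpha$ be the corresponding distributional two-form, rotated
to~$\vartheta=-\alpha$, and set
\[ k(\alpha) = \la \iota^* \bar{j}_0, P j_\alpha \ra \:, \qquad 0<\alpha<2\pi \:. \]
For~$0<\alpha, \alpha'<\pi$, rotation invariance gives~$k(\alpha+\alpha') = \la \iota^* \bar{j}_\alpha, P j_{\alpha'} \ra$.
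By Lemma~\ref{lemRP}, this kernel is positive semi-definite. By Widder's theorem~\cite{widder}, a continuous function
with this property is the two-sided Laplace transform of a positive measure on~$\R$.

On~$N_+ \times N_-$, the kernel~$S$ is an extendible distribution solving Maxwell's equations.
It therefore has a trace on~$\Sigma \times \Sigma$ which does not depend on the coordinates used to approach it.
Thus~$k(\alpha)$ tends to~$\omega(\bar{v},v)$ as~$\alpha \searrow 0$ and, by the symmetry of~$S$,
to~$\omega(v,\bar{v})$ as~$\alpha \nearrow 2\pi$. So~$k$ extends to a bounded continuous function on the
strip~$0 \leq \re \alpha \leq 2 \pi$ which is holomorphic in the interior.
By polarization, $S$ extends in the same way as a function of~$\vartheta-\vartheta'$ with values in the spatial
distributions. Its two boundary values solve the Lorentzian Maxwell equations in the static region.
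They have the Cauchy data of~$\omega(x,y)$ and~$\omega(y,x)$, respectively, and hence coincide with these kernels.
This is the KMS condition for the two-point function. As the state is quasi-free with invariant mean, (d) follows.
\end{proof}

\begin{Remark} {\bf{(range of the result)}} {\em{
With~$L=\sqrt{3/\Lambda}$ and the Planck length~$\ell_P$, the assumptions read~$\ell_P \ll \ell \leq L$.
One may thus keep~$G$, $\hbar$, $\ell$ and~$\beta$ fixed and let the black hole become macroscopic.
The correction to the metric is then of relative size~$(\ell_P/L)^2 (1+\log(L/\ell))$.
We make no claim for~$\beta<0$, where~$1+\hbar \beta \Delta$ can fail to be invertible.
Nor do we address the stability of the solutions or their continuation up to the Cauchy horizon.
}} \QEDrem \end{Remark}

\appendix
\section{The Sign of the Logarithmic Term} \label{appsign}
The positivity of the weight~$m$ rests on the sign of~$b$ in~(T3). Since sign conventions vary in the literature,
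we check the quoted value in our conventions. On flat~$\R^4$,
\[ S(x,0) = \frac{\Lambda^2 J}{\pi^2 |x|^4} \:, \qquad J = 1 - 2\, \frac{x \otimes x}{|x|^2} \:. \]
For a trace-free symmetric tensor~$h$, let~$\hat{h}$ be its action on two-forms as a derivation.
Then~$\la \Theta(F \otimes F), h \ra = \la F, \hat{h} F \ra$. By~\eqref{Pform}, the variation of~$S$ away from the
support of~$h$ is the kernel of~$P \hat{h} P$.

Take~$h = \psi(\tau)\, e$ with~$e = dx^1 \otimes dx^2 + dx^2 \otimes dx^1$.
The component of~$DT_\ell\, h$ along~$e$ is the convolution of~$\psi$ with a distribution~$k_\ell$.
For~$\tau \neq 0$,
\[ k_\ell(\tau) = \frac{1}{|e|^2} \int_{\R^3} \tr \big( \hat{e} S \hat{e} S \big)\, d^3x
= \frac{2}{\pi^4} \int_{\R^3} \frac{J_{11} J_{22} + J_{12}^2}{|x|^8}\, d^3x = \frac{3}{20 \pi^2}\, |\tau|^{-5} \:. \]
The finite part of~$|\tau|^{-5}$ is homogeneous up to a logarithm, which gives
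\[ \lambda^5 k_\ell(\lambda \tau) - k_\ell(\tau) = \frac{3}{20 \pi^2}\, \frac{\log \lambda}{12}\; \delta^{(4)}(\tau) \:. \]
By scaling, the left side equals~$k_{\ell/\lambda} - k_\ell$. Since~$D\B\, h = \Delta^2 h$, it is
also equal to~$b \log \lambda\; \delta^{(4)}$ by~(T3). Hence~$b=1/(80 \pi^2)$.

\end{document}
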